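\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\G}{\mathsf{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rv}{\overline{\mathbf r}}

\begin{document}
\title{A Short Proof of the Structure Theorem\\ for Critical Graphs in Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tahmasbi, Shahrasbi and Gohari proved that every critical graph for linear index coding (one-shot or asymptotic), and for asymptotic non-linear index coding, is a disjoint union of strongly connected graphs. They also showed that this fails for one-shot non-linear coding. In this paper we give a short, self-contained proof of the whole theorem, together with the additivity of the capacity region and the extension to groupcast. All the positive statements come from one construction, which splits a given zero-error code into two. Its only tools are a union bound and, for linear codes, a complementary subspace. For the negative statement we give a five-node example in which a parity argument replaces the original computer search.
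\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} the index coding problem of Birk and Kol \cite{BK}, a sender broadcasts one public symbol to $m$ receivers. Each receiver wants one message and already holds some of the others. This side information is recorded in a directed graph, which is called critical if none of its edges can be spared. Tahmasbi, Shahrasbi and Gohari \cite{TSG} showed that an edge lying on no directed cycle can always be spared, except in the one-shot non-linear setting. The main step is an additivity theorem: if the edges between two parts of the graph all point the same way, then time division between the parts is optimal.

\subsection{Connections with Earlier Work}
The proof in \cite{TSG} has three separate pieces. Non-linear codes are treated with source coding, the covering lemma and conditional typicality, followed by the equivalence of vanishing and zero error \cite{LE}. Linear codes are treated by a calculation in row echelon form. The one-shot counterexample has six nodes and is verified by a program.

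The simplest proof of the non-linear additivity theorem that we know of is due to Arbabjolfaei and Kim \cite{AK1}. They first characterize the capacity region by fractional chromatic numbers of confusion graphs, extending Alon \emph{et al.}\ \cite{AHLSW}. This step uses the limit theorem for chromatic numbers of disjunctive powers. They then identify the relevant confusion graph as a lexicographic product and invoke the multiplicativity of the fractional chromatic number. Both graph-theoretic results are quoted from \cite{SU}, and neither the linear cases nor the counterexample is treated. They later proved a more general product theorem using joint typicality \cite{AK2}. For equal alphabets, a related treatment of unions of digraphs was given by Gadouleau and Riis \cite{GR}. For scalar linear codes, additivity over strongly connected components appears in Dau, Skachek and Chee \cite{DSC}.

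\subsection{Our contribution}
We work directly with the given encoder. Suppose that the nodes in a set $A$ know no message of the remaining set $B$. For each value of the messages of $A$, list the public symbols that the encoder can send. Then \emph{any one list} is a public alphabet for $B$, and \emph{any set meeting all the lists} is a public alphabet for $A$. If the shortest list has $d$ of the $N$ symbols, then $N/d$ random symbols, up to a logarithmic factor, meet all the lists. If the code is linear, the lists are cosets of one subspace, and a complement meets each of them exactly once. This is Lemma~\ref{lem:split}, and all the positive results follow from it in a few lines.

Compared with \cite{AK1}, the proof needs no characterization of the capacity region, no fractional coloring and no theorem on graph products, and it covers the linear cases as well. Compared with \cite{TSG}, it needs no information measures, never allows a decoding error, and uses no computer. No proof below relies on a cited result.

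Several ingredients are borrowed. The plan of freezing the messages of $A$ to serve $B$, and thinning the public alphabet to serve $A$, is that of \cite{TSG}, where it is carried out with entropies. The union bound is the standard one for set covering (see \cite{Lov,AHLSW}), and it also underlies the limit theorem used in \cite{AK1}. In coloring terms, our lists are the tuple colorings of Stahl \cite{Stahl}, and \eqref{eq:split} is a product inequality of the kind proved by Linial and Vazirani \cite{LV}. In the counterexample, the shift code and the pigeonhole and minimality steps follow \cite{TSG}. Our part is the direct route from one code to two, common to the linear and non-linear cases, and the path example with its parity argument.

Section~\ref{sec:def} fixes the notation and Section~\ref{sec:main} states the results. Section~\ref{sec:future} raises a quantitative question, and Section~\ref{sec:proofs} contains the proofs.

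\section{Definitions and Notations}\label{sec:def}
Let $\G=(\mathcal V,\mathcal E)$ be a loopless directed graph on $\mathcal V=\{1,\dots,m\}$. Node $i$ wants the message $w_i$, and it knows $w_j$ when $(i,j)\in\mathcal E$. We write $\G[A]$ for the subgraph induced on $A\subseteq\mathcal V$.

\begin{definition}{\bf Codes and Rates}\\
A code for $\G$ consists of finite non-empty message alphabets $\W_1,\dots,\W_m$, a public alphabet $\mathcal P$ of $N$ symbols (not all necessarily used), an encoder $f:\prod_i\W_i\to\mathcal P$, and decoders $g_i$ such that
\[
g_i\big(f(w),(w_j)_{j:(i,j)\in\mathcal E}\big)=w_i\qquad\text{for all $w$ and $i$.}
\]
The code is linear if all the alphabets are vector spaces over a given finite field $\mathbb F$ and all the maps are linear. Its rate vector $\rv$ has entries $r_i=\log|\W_i|/\log N$.
\end{definition}

Fixing all messages but $w_i$ shows that $|\W_i|\le N$, so $\rv\in[0,1]^m$. When $N=1$, every message is constant and we put $\rv=0$. Running $k$ copies of a code in parallel raises every alphabet size to the power $k$, and preserves both the rate vector and linearity.

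\begin{definition}{\bf The Four Settings}\\
In linear index coding only linear codes are allowed, and in non-linear index coding all codes are allowed. In the one-shot setting the message alphabets are prescribed, so the rate region is determined by the least possible $N$. In the asymptotic setting the rate region is the capacity region $\C(\G)$, the closure of the set of rate vectors of all allowed codes.
\end{definition}

\begin{definition}{\bf Critical and USCS Graphs}\\
A graph is critical in a given setting if deleting any one edge makes its rate region smaller. It is USCS if it is a union of vertex-disjoint strongly connected graphs, or equivalently, if each of its edges lies on a directed cycle.
\end{definition}

\section{Main Results}\label{sec:main}
The following two theorems are Theorems 2 and 3 of \cite{TSG}.

\begin{theorem}{\bf Additivity across a one-way cut}\label{thm:add}\\
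Let $A,B$ be a partition of $\mathcal V$ with no edge from $A$ to $B$.

\textbf{a)} Deleting any or all of the edges from $B$ to $A$ leaves the rate region unchanged in the one-shot linear, asymptotic linear and asymptotic non-linear settings.

\textbf{b)} In both asymptotic settings,
\begin{equation}\label{eq:add}
\C(\G)=\big\{(\alpha\rv',(1-\alpha)\rv''):\ \alpha\in[0,1],\ \rv'\in\C(\G[A]),\ \rv''\in\C(\G[B])\big\}.
\end{equation}
\end{theorem}

\begin{theorem}{\bf Structure of critical graphs}\label{thm:uscs}

\textbf{a)} In the one-shot linear, asymptotic linear and asymptotic non-linear settings, deleting the edges that lie on no directed cycle leaves the rate region unchanged. Hence every critical graph in these settings is USCS.

\textbf{b)} Some one-shot non-linear problem has a critical graph that is not USCS. Five nodes suffice.
\end{theorem}

\begin{remark}
The linear statements hold over each field $\mathbb F$ separately. Part (a) of each theorem therefore also holds when one optimizes over the field.
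\end{remark}

\subsection{Extension to Groupcast}
In a groupcast problem each message is wanted by one or more receivers, each with its own side information. The underlying graph has the messages as nodes, and it has an edge $(i,j)$ whenever some receiver wanting $w_i$ knows $w_j$. The problem is critical if taking any one message away from any one receiver makes the rate region smaller. The next statement is Theorem 7 of \cite{TSG}.

\begin{theorem}{\bf Structure of critical groupcast problems}\label{thm:group}\\
In the three settings of Theorem~\ref{thm:uscs}(a), a critical groupcast problem has a USCS underlying graph. In the one-shot non-linear setting it need not.
\end{theorem}

\section{Future Work}\label{sec:future}
In the one-shot non-linear setting, deleting the edges across a one-way cut multiplies the least $N$ by at most $2+\ln M$, where $M$ is the number of message tuples of $A$ (Lemma~\ref{lem:split}). Our example shows that the factor can be at least $40/36$. We have not determined its worst-case growth in $M$.

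\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:add}}

\begin{lemma}\label{lem:split}
Let $A,B$ be as in Theorem~\ref{thm:add}. Take a code for $\G$ with $N$ public symbols, and put $M=\prod_{i\in A}|\W_i|$. Then $\G[A]$ and $\G[B]$ have codes, with the same message alphabets as before, whose numbers of public symbols satisfy
\begin{equation}\label{eq:split}
N\le N_AN_B\le N(2+\ln M).
\end{equation}
If the given code is linear, the two codes can be taken linear with $N_AN_B=N$.
\end{lemma}

\begin{proof}
Write the encoder as $f(x,y)$, where $x$ and $y$ are the message tuples of $A$ and $B$. To each $x$ attach the list
\[
L(x)=\{f(x,y):\ y\in\textstyle\prod_{i\in B}\W_i\}\subseteq\mathcal P .
\]
The original decoders give us two facts.
\begin{itemize}
\item[(i)] For any fixed $x_0$, the map $y\mapsto f(x_0,y)$ is a code for $\G[B]$ with public alphabet $L(x_0)$. Indeed, the nodes of $B$ can read any side information they need about $A$ from the constant $x_0$.
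\item[(ii)] Every symbol of $L(x)$ makes the nodes of $A$ decode $x$ correctly. Indeed, such a symbol equals $f(x,y)$ for some $y$, and their side information does not involve $y$.
\end{itemize}

\emph{Non-linear case:} Apply (i) to a shortest list, and let $N_B=d$ be its size. Draw $N_A=\lceil (N/d)(1+\ln M)\rceil$ symbols from $\mathcal P$, uniformly and independently. The probability that one of the $M$ lists contains no drawn symbol is at most
\[
M(1-d/N)^{N_A}\le Me^{-dN_A/N}<1 .
\]
Fix a draw that meets every list. By (ii), sending the index of a drawn symbol that lies in $L(x)$ is a code for $\G[A]$. The choice of $N_A$ and $d\le N$ give \eqref{eq:split}.

\emph{Linear case:} Here $U=L(0)$ is a subspace and $L(x)=f(x,0)+U$. Write $\mathcal P=T\oplus U$, and let $\pi$ be the projection onto $T$ along $U$. Apply (i) with $x_0=0$. Since $\pi(f(x,0))\in L(x)$, fact (ii) shows that $x\mapsto\pi(f(x,0))$ is a code for $\G[A]$ with public alphabet $T$. Both encoders are linear, the decoders are restrictions of the original linear ones, and $|T|\,|U|=N$.
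\end{proof}

\subsubsection{Proof of part (a)}
Running a code for $\G[A]$ alongside a code for $\G[B]$ gives a code for $\G$ with $N_AN_B$ public symbols. Call such a code \emph{split}. It uses no edge between $A$ and $B$, so it suffices to show that split codes give the whole rate region.

By Lemma~\ref{lem:split}, every linear code can be replaced by a split linear code with the same message alphabets and the same $N$. This settles both linear settings.

Now take any code with $N\ge2$ and rate vector $\rv$, and apply the lemma to $k$ parallel copies of it. We obtain a split code with
\[
k\log N\le\log(N_AN_B)\le k\log N+\log(2+k\ln M).
\]
Its rate vector is $\rv\cdot k\log N/\log(N_AN_B)$, which tends to $\rv$ as $k\to\infty$. So in both asymptotic settings, $\C(\G)$ is the closure of the set of rate vectors of split codes. \hfill$\blacksquare$

\subsubsection{Proof of part (b)}
If the two halves of a split code have rate vectors $\rv'$ and $\rv''$, and $N_AN_B\geq2$, then its rate vector is $(\alpha\rv',(1-\alpha)\rv'')$ with $\alpha=\log N_A/\log(N_AN_B)$. The right side of \eqref{eq:add} contains these vectors and $0$. It is also closed, being a continuous image of a compact set. Hence it contains $\C(\G)$.

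Conversely, take codes for $\G[A]$ and $\G[B]$. We may assume $N_A,N_B\ge2$, since a one-symbol code keeps rate $0$ when its public alphabet is enlarged. Using $p$ copies of the first and $q$ copies of the second gives $\alpha=p\log N_A/(p\log N_A+q\log N_B)$. These values are dense in $[0,1]$, so taking closures gives the other inclusion. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:uscs}}
\subsubsection{Proof of part (a)}
Suppose that the edge $(u,v)$ lies on no directed cycle. Let $A$ consist of $v$ and all nodes reachable from it. No edge leaves $A$, and $u\notin A$. By Theorem~\ref{thm:add}(a), deleting $(u,v)$ leaves the rate region unchanged. A deletion creates no cycle, so all such edges can be deleted in turn. In particular, a critical graph has none. \hfill$\blacksquare$

\subsubsection{Proof of part (b)}
Let $\G$ be the graph in Fig.~\ref{fig:path}. Nodes $1,2,3,4$ form a bidirectional path, and node $5$ knows all their messages. Their message tuple $x$ ranges over the group $X=\mathbb Z_2\times\mathbb Z_3\times\mathbb Z_3\times\mathbb Z_2$. The message $s$ of node $5$ ranges over the five-element set
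\[
S=\{0000,\ 0011,\ 1100,\ 1111,\ 0220\}\subseteq X .
\]

\begin{figure}[ht]\centering
\begin{tikzpicture}[>=stealth',thick,every node/.style={circle,draw,fill=blue!20}]
\node (1) at (0,0) {1};
\node (2) at (1.8,0) {2};
\node (3) at (3.6,0) {3};
\node (4) at (5.4,0) {4};
\node (5) at (2.7,1.5) {5};
\draw[<->] (1)--(2); \draw[<->] (2)--(3); \draw[<->] (3)--(4);
\draw[->] (5)--(1); \draw[->] (5)--(2); \draw[->] (5)--(3); \draw[->] (5)--(4);
\end{tikzpicture}
\caption{The five alphabets have sizes $2,3,3,2,5$. The edges leaving node $5$ lie on no cycle, yet they save public symbols.}\label{fig:path}
\end{figure}

\begin{claim}
The graph $\G$ has a code with $36$ public symbols. Without the edges leaving node $5$, at least $40$ are needed.
\end{claim}

The claim implies the result. Take an edge-minimal spanning subgraph of $\G$ that has a code with $36$ symbols. It is critical by minimality. It retains an edge leaving node $5$, and this edge lies on no cycle because no edge enters node $5$.

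\emph{(I) Achievability:} Within $S$, each coordinate is a function of the adjacent coordinates. We have $s_1=1$ exactly when $s_2=1$. We have $s_2=2$ if $s_3=2$, and $s_2=s_1$ otherwise. The other two coordinates follow by reversal, which preserves $S$.

Broadcast $z=x+s\in X$. Node $5$ recovers $s=z-x$. Node $i\le4$ computes $s_j=z_j-x_j$ for its neighbors $j$, deduces $s_i$, and recovers $x_i=z_i-s_i$.

\emph{(II) Converse after edge removal:} Suppose that node $5$ knows nothing and $N\le39$. The five values of $s$ must then use disjoint sets of public symbols, so one of them uses at most $7$. For this $s$, some set $R\subseteq X$ of at least $\lceil36/7\rceil=6$ tuples shares one public symbol. Since the nodes decode correctly, each coordinate is a function of the adjacent coordinates within $R$.

In particular, $(x_1,x_3)$ determines $x$ within $R$, and so does $(x_4,x_2)$. As $|R|\ge6$, each of these pairs runs through $\mathbb Z_2\times\mathbb Z_3$ exactly once. Thus exactly three tuples in $R$ have $x_1=0$, and each value of $x_2$ occurs in exactly two tuples. But $x_1$ is a function of $x_2$, so the number of tuples with $x_1=0$ is even. This is a contradiction. \hfill$\blacksquare$

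\subsection{Proof of Theorem \ref{thm:group}}
If the underlying graph has no edge from $A$ to $B$, then no receiver wanting a message of $A$ knows a message of $B$. This is all that was used in Lemma~\ref{lem:split} and Theorem~\ref{thm:add}(a). Both therefore hold for groupcast, reading ``the nodes of $A$'' as ``the receivers wanting a message of $A$'', and likewise for $B$.

If an edge $(u,v)$ lies on no cycle, choose $A$ as in the proof of Theorem~\ref{thm:uscs}(a). Then $w_v$ can be taken away from every receiver wanting $w_u$ without changing the rate region, so the problem is not critical. Finally, the example of Theorem~\ref{thm:uscs}(b) is itself a groupcast problem. \hfill$\blacksquare$

\end{document}
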